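# Conformally Soft Modes of Every Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massless conformal primary wavefunctions are usually obtained from an ansatz, and the extra modes needed at integer dimension have been found case by case. We classify them as tempered distributions on all of four-dimensional Minkowski space. For curvatures of any spin $s$ we find every primary, at every complex dimension $\Delta$ and every celestial spin $J$. Besides the known modes there are two infinite towers of source-free shock waves with $|J|>s$. For harmonic gauge potentials of integer spin there are exactly four primaries with $J=s$ at each $\Delta$, and a logarithmic branch occurs only at $\Delta=1$. At each of the $2s-1$ Goldstone dimensions we construct a conformally soft partner, prove that it is unique, and compute the canonical pairing. The $\Delta=1$ primaries complete the principal series for a solution with memory if and only if the memory is electric.

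## 1 Introduction

Celestial holography describes scattering through wavefunctions that transform as primaries of the Lorentz group $SL(2,\mathbb C)$. Pasterski and Shao [2] showed that the principal series $\Delta\in1+i\mathbb R$ spans the normalizable solutions. Memory and large gauge transformations require more. Donnay, Puhm and Strominger [1] found that at $\Delta=1$ the photon and graviton primaries merge with their shadows into Goldstone modes, and that a logarithmic solution appears. From it they built the conformally soft partner of the Goldstone mode, and they proposed that this pair completes the basis.

Much has been added since. Subleading Goldstone modes and their pairings at null infinity were treated in [3,4], towers of integer modes in [5,6], and logarithmic doublets in [7]. The closest results to ours are the classifications in [8,9,10]. They use an analytic ansatz built on a spin frame, which permits only $|J|\le s$. The conformally soft mode is a shock wave and falls outside such an ansatz. To our knowledge it has remained open whether that mode is unique and whether others have been missed.

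Here we answer both questions for all spins, with no ansatz. For curvatures the complete list is Table 1, whose last two rows are new towers. For potentials we prove that the Mellin, shadow and logarithmic modes exhaust the primaries with $J=\pm s$, and that their $\Delta$-derivatives exhaust the logarithmic multiplets of every rank. We then extend the canonical pair of [1] to every Goldstone mode of every integer spin, with the pairing (5.6). The same calculation gives finite pairings between bulk primaries for the rest of the integer tower. Finally we give the precise form of the completeness proposed in [1], together with the obstruction to it.

All results concern free fields. The main input is the classification of invariant two-point distributions by Gelfand, Graev and Vilenkin [11]. The work lies in deciding which of these extend through the tip of the momentum cone, and which lift from curvatures to potentials.

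Section 2 fixes notation. Section 3 classifies curvatures and Section 4 classifies potentials. Section 5 treats the conformally soft modes, their pairings and the basis. Spinor identities, the two-point distributions and the shadow transform are worked out in the appendices.

## 2 Minkowski Space and the Celestial Sphere

We use signature $(-,+,+,+)$ and the null vector
$$q^\mu=(1+w\bar w,\;w+\bar w,\;-i(w-\bar w),\;1-w\bar w).\tag{2.1}$$
Write $X^\mu$ as a Hermitian matrix $X^{AA'}$ such that, with $\lambda_A=(1,w)$,
$$Q\equiv-q\cdot X=X^{AA'}\lambda_A\bar\lambda_{A'},\qquad \sigma\equiv-X^2=\det X^{AA'}.\tag{2.2}$$
Spinor indices are contracted with independent auxiliary spinors $\iota^A$ and $\bar\iota^{A'}$. With $\epsilon_{01}=\epsilon^{01}=1$, define
$$\ell=\lambda_A\iota^A,\qquad \mu=\epsilon_{AB}\,\iota^AX^{BB'}\bar\lambda_{B'},\tag{2.3}$$
and define $\bar\ell,\bar\mu$ by exchanging primed and unprimed objects. We write $\partial,\bar\partial$ for $\partial_w,\partial_{\bar w}$, and $d^2w=d\,\mathrm{Re}\,w\;d\,\mathrm{Im}\,w$.

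A *primary* of dimension $\Delta=h+\bar h$ and spin $J=h-\bar h$ is a family $\Phi(X;\lambda)$ of tempered distributional solutions, labelled by $\lambda\in\mathbb C^2\setminus0$. It must be invariant when $SL(2,\mathbb C)$ acts on $X,\iota,\bar\iota,\lambda$ together, and obey
$$\Phi(X;t\lambda)=t^{-2h}\,\bar t^{-2\bar h}\,\Phi(X;\lambda).\tag{2.4}$$
At $\lambda=(1,w)$ this is the usual transformation law. The weights $(h,\bar h)$ are $(-\frac12,-\frac12)$ for $Q$, $(-\frac12,0)$ for $\ell$ and $\bar\mu$, and $(0,-\frac12)$ for $\bar\ell$ and $\mu$.

The spacetime Lorentz generators $L_n$ and the two Casimirs $C,\bar C$ act on a primary as
$$L_n=w^{n+1}\partial+(n+1)hw^n,\qquad C=(2h-1)^2,\qquad\bar C=(2\bar h-1)^2,\tag{2.5}$$
and similarly for $\bar L_n$. If $2h=1-j$ for a positive integer $j$, then $\partial^j\Phi$ is a primary of weights $(1-h,\bar h)$. The same holds for $\bar\partial^j$.

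Neither $Q$ nor $\sigma$ vanishes when $\mathrm{Im}\,X$ is timelike. A label $\pm$ on a product of their powers and logarithms means the boundary value $X^0\to X^0\mp i0$, on the branch where $\log Q$ and $\log\sigma$ are real inside the future light cone. The $+$ value has positive frequency and the $-$ value has negative frequency. Their Fourier supports meet only at the origin, so they are linearly independent unless they are polynomials.

The distributions $\tau(x)$ on the line that are homogeneous of degree $a\in\mathbb C$ form a two-dimensional space [12]. It has the basis
$$|x|^a/\Gamma(\tfrac{a+1}2),\qquad |x|^a\,\mathrm{sgn}\,x/\Gamma(\tfrac{a+2}2),\tag{2.6}$$
which is entire in $a$. Unless $a=0,1,2,\dots$, it is also spanned by $(x\mp i0)^a$.

## 3 Conformal Primary Curvatures

### 3.1 Massless Spin-$s$ Conformal Primary

A chiral curvature of spin $s\in\{0,\frac12,1,\dots\}$ is a polynomial $\psi(X,\iota)$ of degree $2s$ in $\iota$ that obeys
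$$\epsilon^{AB}\partial_{AA'}\frac{\partial\psi}{\partial\iota^B}=0\quad(s>0),\qquad\Box\psi=0\quad(s=0).\tag{3.1}$$
The opposite chirality $\bar\psi$ is obtained by conjugation, which reverses $J$. The Mellin and shadow solutions are
$$\ell^{2s}\tau(Q),\qquad S^{\Delta,\pm}=\mu^{2s}\sigma_\pm^{\Delta-s-1}Q_\pm^{-\Delta-s},\tag{3.2}$$
where $\tau$ has degree $-\Delta-s$. The field equation for $S$ is checked in Appendix A. The shadow is never a polynomial, because its two exponents add up to $-1-2s$.

Our first result is that *Table 1 lists all primary solutions of (3.1)*.

| $\Delta$ | $J$ | number | basis |
|---|---|---|---|
| any | $-s$ | 2 | $\ell^{2s}\tau(Q)$ |
| any | $s$ | 2 | $S^{\Delta,\pm}$ |
| $1+s$ | $k=1-s,\dots,s-1$ | 2 | $\partial^{k+s}(\ell^{2s}Q_\pm^{k-s-1})$ |
| $1+s$ | $k=s+1,s+2,\dots$ | 1 | $\partial^{k+s}(\ell^{2s}Q^{k-s-1}\,\mathrm{sgn}\,Q)$ |
| $1-s$ | $-k,\quad k=s+1,s+2,\dots$ | 1 | $\ell^{2s}(\bar\partial Q)^{k-s}\delta(Q)$ |

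**Table 1.** For $s=0$ the first two rows together give four modes, and at $\Delta=1$ the modes $S^{1,\pm}$ are replaced by $Q_\pm^{-1}\log\sigma_\pm$.

The analytic members of the first three rows are known [8,9,10]. Every entry is one of (3.2), a primary descendant of a Mellin mode, or the scalar logarithmic mode $\lim_{\Delta\to1}(S^{\Delta,\pm}-Q_\pm^{-\Delta})/(\Delta-1)$. So all entries are primary solutions. We now show that there are no others.

### 3.2 Primaries on the Momentum Cone

Equation (3.1) implies $p^2\hat\psi=0$ for the Fourier transform. On each half $p=\pm\kappa\bar\kappa$ of the cone, with the tip removed, it gives
$$\hat\psi=\delta(p^2)\,(\kappa\cdot\iota)^{2s}f(\kappa),\qquad f(e^{i\theta}\kappa)=e^{-2is\theta}f(\kappa).\tag{3.3}$$
We call the distribution $f$ the *spin-$s$ data* on that half. Two solutions with the same data differ by a polynomial.

The phase condition lets us write $\kappa\cdot\partial_\kappa+1=-(\hat k+s)$ and $\bar\kappa\cdot\partial_{\bar\kappa}+1=-(\hat k-s)$ with a single operator $\hat k$. On functions of one spinor the Casimirs are the squares of these Euler operators:
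$$C=(\hat k+s)^2,\qquad\bar C=(\hat k-s)^2.\tag{3.4}$$
This relation between Casimirs and dilatation was also obtained in [10].

Compare (3.4) with (2.5). For $s>0$, the data of a primary are homogeneous, with $\hat k$ equal to $k=J(\Delta-1)/s$. For $s=0$ they are a sum of two homogeneous primaries with $k=\pm(2h-1)$, except at $(\Delta,J)=(1,0)$, where only $\hat k^2f=0$ follows.

Homogeneous data, evaluated at $\kappa=(1,z)$, form an invariant two-point distribution $K(w,z)$ whose weights at $z$ are $\frac12(1+k+s,\,1+k-s)$. By Appendix B, $K$ is unique up to scale and vanishes except in four cases:
$$\begin{array}{lll}
\text{(a)}&(\Delta,J)=(1-k,\,-s),&K=\delta^2(w-z),\\
\text{(b)}&(\Delta,J)=(1+k,\,s),&K\ \text{the shadow kernel},\\
\text{(c)}&(\Delta,J)=(1+s,\,k),\quad k+s=1,2,\dots,&K=\partial^{k+s}\delta^2(w-z),\\
\text{(d)}&(\Delta,J)=(1-s,\,-k),\quad k-s=1,2,\dots,&K=\bar\partial^{k-s}\delta^2(w-z).
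\end{array}\tag{3.5}$$
Each half of the cone therefore carries at most one primary, or two if $s=J=0$. At $s=0$, $(\Delta,J)=(1,0)$, this count follows by applying $\hat k$, whose kernel and image are both homogeneous.

The polynomial solutions of degree $d$ form the irreducible representation $(\frac d2+s,\frac d2)$, in which rotation eigenvalues have modulus at most $d+s$. A polynomial primary is a highest weight vector, so it is a multiple of
$$P=\ell^{2s}Q^d.$$
These bounds already match Table 1, except in cases (a), (c) and (d) with $d=k-s-1\in\{0,1,2,\dots\}$. There they are too large by one.

### 3.3 Shock Wave Towers

Fix such a $d$, and let $\mathcal D$ be $1$, $\partial^{k+s}$ or $\bar\partial^{k-s}$ in case (a), (c) or (d). Away from zero frequency, the Fourier transforms of $x^d\,\mathrm{sgn}\,x$ and $x^d\log|x|$ are nonzero multiples of $\omega^{-d-1}$ and $\omega^{-d-1}\mathrm{sgn}\,\omega$. Together they produce arbitrary multiples of $K$ on the two halves of the cone. Hence any primary takes the form
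$$\psi=c_1\,\mathcal D(P\,\mathrm{sgn}\,Q)+c_2\,\mathcal D(P\log|Q|)+\Pi\tag{3.6}$$
at $w=0$, with $\Pi$ a polynomial solution. (If $s=J=0$, first subtract a shadow.) The first term is a primary. We show that $c_2=0$.

The family $P_\varepsilon=P|Q|^\varepsilon$ is primary, with both weights lowered by $\varepsilon/2$, and $P\log|Q|=\partial_\varepsilon P_\varepsilon|_{\varepsilon=0}$.

In case (a), differentiating $(L_0-h)P_\varepsilon=-\frac\varepsilon2P_\varepsilon$ gives $(L_0-h)\Pi=\frac12c_2P$. But $L_0$ is diagonalizable on polynomials and $P$ has eigenvalue $h$. So $c_2=0$.

In case (c), put $j=k+s$. At $w=0$, equation (2.5) gives
$$L_1\partial^jP_\varepsilon=-j\varepsilon\,\partial^{j-1}P_\varepsilon .\tag{3.7}$$
Since $L_1\psi=0$, it follows that $L_1\Pi=c_2\,j\,\partial^{j-1}P$. Here $\partial^{j-1}P$ is a nonzero polynomial of degree $d$ in $X$. On the other hand, $\Pi$ has the rotation eigenvalue $J$ of the other terms in (3.6), and $|J|=k>d+s$. So $\Pi$ has no part of degree $d$. As $L_1$ preserves degree, $c_2=0$. Case (d) is identical, with $\bar L_1$ and $j=k-s$.

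The remainder $\Pi$ is now a polynomial primary. It is a multiple of $P$ in case (a) and zero otherwise. This proves Table 1.

The last two rows are supported on the null plane $Q=0$, because $\mathcal DP=0$. They vanish inside both light cones, which explains why an analytic ansatz misses them. They also admit no covariant splitting into positive and negative frequency, since each would give two primaries where there is only one.

The simplest example is the scalar $(\bar\partial Q)^k\delta(Q)$, which has $\Delta=1$ and arbitrarily large spin. Its restriction to $X^2=1$ is a kernel of the type that describes the discrete series on de Sitter space [11]. For gravity the towers have $(\Delta,J)=(3,k)$ and $(-1,-k)$ with $k\ge3$. These are the weights of the higher $w_{1+\infty}$ charge aspects and their parameters [13].

## 4 Conformal Primary Potentials

### 4.1 Massless Integer-Spin Conformal Primary

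Let $s\ge1$ be an integer. We contract a symmetric traceless potential with $s$ copies of the null vector $\iota^A\bar\iota^{A'}$ and call the result $\Phi(X,\iota,\bar\iota)$. We impose the harmonic gauge equations
$$\Box\Phi_{\mu_1\dots\mu_s}=0,\qquad\partial^{\mu_1}\Phi_{\mu_1\dots\mu_s}=0,\tag{4.1}$$
but no radial gauge condition. The two curvatures are
$$\psi=\frac{R^s\Phi}{s!},\quad\bar\psi=\frac{\bar R^s\Phi}{s!},\qquad R=\iota^A\epsilon^{A'B'}\partial_{AA'}\frac{\partial}{\partial\bar\iota^{B'}},\quad\bar R=\bar\iota^{A'}\epsilon^{AB}\partial_{AA'}\frac{\partial}{\partial\iota^{B}}.\tag{4.2}$$
They solve (3.1) and its conjugate. We call $\Phi$ *pure gauge* if both vanish. We take $J=s$, since $J=-s$ follows by conjugation.

The standard primaries [2,8,14] are
$$A^{\Delta,\pm}=(\bar\ell\mu)^sQ_\pm^{-\Delta-s},\qquad\tilde A^{\Delta,\pm}=\sigma_\pm^{\Delta-1}A^{\Delta,\pm}.\tag{4.3}$$
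For $s=1$ they are the photon modes of [1], and for $s=2$ they are twice the graviton modes. Appendix A verifies (4.1) and shows that $\psi[A]=\bar\psi[\tilde A]=0$ and
$$\bar\psi[A^{\Delta,\pm}]=(\Delta-1)_s\,\bar\ell^{2s}Q_\pm^{-\Delta-s},\qquad\psi[\tilde A^{\Delta,\pm}]=(\Delta-s)_s\,S^{\Delta,\pm},\tag{4.4}$$
where $(x)_s=x(x+1)\cdots(x+s-1)$.

The prefactors have simple zeros, which together make up the set of *Goldstone dimensions*
$$\mathcal G=\{2-s,\dots,s\}.$$
For $\Delta\in\mathcal G$, let $G^{\Delta,\pm}$ be the pure gauge mode, namely $A^{\Delta,\pm}$ if $\Delta\le1$ and $\tilde A^{\Delta,\pm}$ if $\Delta\ge1$. The two signs give different distributions (see [15] for a discussion of the regulator). Define also the entire families
$$B^{\Delta,\pm}=\frac{A^{\Delta,\pm}-\tilde A^{\Delta,\pm}}{\Delta-1},\qquad B^{1,\pm}=-\log\sigma_\pm\;A^{1,\pm}.\tag{4.5}$$
The modes $B^{1,\pm}$ are the logarithmic modes of [1], now for any spin.

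Our second result is that *for every $\Delta\in\mathbb C$ the primary solutions of (4.1) with $J=s$ form a four-dimensional space*. For $\Delta\ne1$ it is spanned by $(\bar\ell\mu)^s\tau(Q)$ and $\tilde A^{\Delta,\pm}$. For $\Delta=1$ it is spanned by $G^{1,\pm}$ and $B^{1,\pm}$.

These modes are independent. For $\Delta\neq1$ the two pairs have different degrees in $X$, and the shadows are not polynomials. At $\Delta=1$, the modes $B^{1,\pm}$ have independent curvatures by (4.4). The next two subsections prove the upper bound.

### 4.2 Goldstone Modes

We first show that the $G^{\Delta,\pm}$ span the pure gauge primaries.

On a half of the cone, choose $\kappa'$ completing $\kappa$ to a unimodular frame, and put $u=\kappa\cdot\iota$ and $v=\kappa'\cdot\iota$. Up to constants, the divergence acts as $\partial_v\partial_{\bar v}$, while $R$ and $\bar R$ act as $u\partial_{\bar v}$ and $\bar u\partial_v$. So $\hat\Phi$ is a combination of
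$$u^{s}\,\bar u^{s-j}\bar v^{j},\qquad\bar u^s\,u^{s-j}v^j,\qquad j=0,\dots,s.\tag{4.6}$$
We call $j$ the *level*. The curvatures are given by the two coefficients at level $s$.

The ambiguity $\kappa'\to\kappa'+c\kappa$ only adds terms of lower level. The coefficients at the highest nonzero level $j$ are therefore covariant. By their phase weights, they are spin-$j$ data and conjugate spin-$j$ data in the sense of (3.3).

For a pure gauge primary we have $j<s=J$. By (3.5), this is possible only in case (c) with $\Delta=1+j$, or in the conjugate of case (d) with $\Delta=1-j$. For $j=0$ these are the same case. Thus $\Delta\in\mathcal G$, the level is $|\Delta-1|$, and each half of the cone carries at most one solution.

It remains to exclude polynomials. A primary that is polynomial in $X$ lies in a finite-dimensional representation, so it is also polynomial in $\lambda$ and $\bar\lambda$. By the first fundamental theorem of invariant theory, it is a polynomial in $\sigma,Q,\ell,\bar\ell,\mu,\bar\mu$ and the contraction of $X$ with $\iota\bar\iota$.

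Each auxiliary spinor contributes at most $\frac12$ to $J$. So $J=s$ forces the form $(\bar\ell\mu)^sQ^dg(\sigma)$, with $d=-\Delta-s\ge0$. By (A.3), $g$ is constant, and by (4.4) the curvature is then nonzero. Hence *no nonzero pure gauge primary with $J=s$ is a polynomial*, and the claim follows.

For $\Delta\notin\mathcal G$, a primary is therefore determined by its two curvatures. Table 1 allows two choices for each, which gives the upper bound of four.

### 4.3 Logarithmic Branch

For $\Delta\in\mathcal G$ the same count gives only six, and two of the four curvatures must be excluded. Consider the spacetime operators
$$Z_0=C-\bar C,\qquad Z_j=(C-\bar C)^2-8j^2(C+\bar C)+16j^4\quad(j>0).\tag{4.7}$$
By (3.4), $Z_j$ annihilates all spin-$j$ data of either chirality, whether primary or not. So $Z_j$ lowers the level of a solution of level $j$. It follows that $Z=Z_0Z_1\cdots Z_{s-1}$ maps every pure gauge potential to a polynomial.

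On a primary, (2.5) gives
$$Z_0=4J(\Delta-1),\qquad Z_j=16\,(J^2-j^2)\big((\Delta-1)^2-j^2\big).\tag{4.8}$$
For $J=s$, the eigenvalue $\zeta(\Delta)$ of $Z$ therefore has a simple zero at each point of $\mathcal G$.

Let $\Phi$ be a primary of dimension $\Delta_0\in\mathcal G$. By Table 1, its curvatures are combinations of $\bar\ell^{2s}Q_\pm^{-\Delta_0-s}$ and $S^{\Delta_0,\pm}$. Since the zeros in (4.4) are simple, we can write
$$\Phi=U^{\Delta_0}+\partial_\Delta V^\Delta\big|_{\Delta_0}+\Phi',\tag{4.9}$$
with $\Phi'$ pure gauge. Here $U$ and $V$ are combinations of the families (4.3) with constant coefficients, and $V$ contains only families that become pure gauge at $\Delta_0$.

Applying $Z$ to (4.9) gives
$$\zeta'(\Delta_0)\,V^{\Delta_0}=-Z\Phi'.$$
The right side is a polynomial. So $V^{\Delta_0}$ is a pure gauge polynomial primary, and it vanishes by Section 4.2.

If $\Delta_0\ne1$, then $V$ involves a single independent $\pm$ pair, so $V=0$. If $\Delta_0=1$, then $V$ is a combination of $A^{\Delta,\pm}-\tilde A^{\Delta,\pm}$, so its derivative is a combination of $B^{1,\pm}$. In both cases $\Phi'$ is a primary, hence a combination of $G^{\Delta_0,\pm}$. This proves the second result.

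It follows that logarithmic primaries occur only at $\Delta=1$. The radial gauge condition $X^\mu\Phi_{\mu\dots}=0$ also turns out to be automatic, since every mode found is a multiple of $(\bar\ell\mu)^s$, and $\bar\ell\mu$ is the contraction of $\iota\bar\iota$ with a null vector orthogonal to $X$.

### 4.4 Logarithmic Multiplets

A logarithmic multiplet of rank $r$ is a sum $\Phi_0+\varepsilon\Phi_1+\dots+\varepsilon^{r-1}\Phi_{r-1}$ that transforms as a primary of dimension $\Delta+\varepsilon$, modulo $\varepsilon^r$. Such multiplets accompany the higher poles produced by logarithmic soft theorems [4,7].

Near every $\Delta$ we have a holomorphic basis of the four primaries. Near $\Delta=1$ it is $A^\pm,B^\pm$, and elsewhere it is given by (2.6) and $\tilde A^\pm$. Subtract from a multiplet a holomorphic family with leading term $\Phi_0$, and divide by $\varepsilon$. The result is a multiplet of rank $r-1$. By induction, *every multiplet with $J=s$ is the Taylor polynomial of a holomorphic family of primaries*, and those of rank at most $r$ form a space of dimension $4r$.

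In contrast, the curvatures in the last three rows of Table 1 have no logarithmic partner. The operator $Z_s$ maps every solution of (3.1) to a polynomial, and its eigenvalue (4.8) has a simple zero at their dimension. A partner $\psi_1$ would then make $\psi_0\propto Z_s\psi_1$ a polynomial, which it is not.

## 5 Conformally Soft Modes

### 5.1 Construction and Uniqueness

For $\Delta\in\mathcal G$ define the conformally soft mode
$$M^\Delta=\frac{1}{2\pi i}\big(B^{\Delta,+}-B^{\Delta,-}\big).\tag{5.1}$$
For $s=1,2$ and $\Delta=1$ this is the construction of [1], with the branch of the logarithm fixed as in Section 2.

By Section 4, the modes $G^{\Delta,\pm}$ and $B^{\Delta,\pm}$ are a basis of the primaries at $\Delta\in\mathcal G$. Inside the future light cone, $B^{\Delta,+}$ and $B^{\Delta,-}$ coincide and have nonzero curvature. Therefore, *up to scale and Goldstone modes, $M^\Delta$ is the only primary with $J=s$ that is not pure gauge but has vanishing curvature inside the future light cone*.

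### 5.2 Canonical Pairing

Modulo pure gauge terms, a potential is described by amplitudes $a_\pm(\omega,z)$ and $b_\pm(\omega,z)$:
$$\Phi\simeq\sum_\pm\int d^2z\int_0^\infty d\omega\,\big[a_\pm(\partial q)^{\otimes s}+b_\pm(\bar\partial q)^{\otimes s}\big]e^{\mp i\omega Q(z)}.\tag{5.2}$$
The sign $\simeq$ means equality of the level-$s$ data. For wave packets, the inner product is $-i\int d^3X\,(\Phi\cdot\partial_0\Phi'^*-\Phi'^*\cdot\partial_0\Phi)$. Using $d^3p/p^0=4\omega\,d\omega\,d^2z$ and $\partial q\cdot\bar\partial q=2$, it becomes
$$(\Phi,\Phi')=2^{s+2}\pi^3\sum_\pm\pm\int d^2z\int_0^\infty\frac{d\omega}\omega\,\big(a_\pm a'^*_\pm+b_\pm b'^*_\pm\big).\tag{5.3}$$
Lower levels drop out because they contain a factor of $q$. We use (5.3) whenever it converges.

Write $\Phi[f]=\int d^2w\,f(w)\Phi(w)$ for $f\in C_c^\infty(\mathbb C)$. Appendix C shows that the nonzero amplitudes of (4.3) are
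$$\begin{aligned}A^{\Delta,\pm}[f]&:\quad a_\pm=c_\pm(\Delta)\,\omega^{\Delta-1}f,\\ \tilde A^{\Delta,\pm}[f]&:\quad b_\pm=c_\pm(2-\Delta)\,\omega^{1-\Delta}\,\mathcal K_\Delta*f,\end{aligned}\qquad c_\pm(\Delta)=\frac{(\pm i)^\Delta}{(\Delta+s-1)\Gamma(\Delta-1)}.\tag{5.4}$$
Here $\mathcal K_\Delta$ is the normalized shadow kernel (C.2).

A Goldstone mode has zero amplitudes, and its pairing is defined by the conformally soft limit [3,4]. To make that limit precise, we smooth the shock by convolving it in spacetime with a test function $\rho$ of unit integral. For $\Delta_0\in\mathcal G$ we set
$$i\big(M^{2-\Delta_0}[f],G^{\Delta_0,\pm}[g]\big)\equiv\lim_{\varepsilon\downarrow0}\;i\big(\rho*M^{2-\Delta_0}[f],\,G^\pm_\varepsilon[g]\big).\tag{5.5}$$
The family $G^\pm_\varepsilon$ is $A^{\Delta_0+\varepsilon,\pm}$ for $\Delta_0\le1$, and $\tilde A^{\Delta_0-\varepsilon,\pm}$ for $\Delta_0\ge1$. For small $\varepsilon>0$ the integral converges absolutely.

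The limit is independent of $\rho$, of the sign $\pm$, and at $\Delta_0=1$ of the choice of family. Its value is
$$\boxed{\;i\big(M^{2-\Delta_0}(w),G^{\Delta_0,\pm}(w')\big)=\frac{2^{s+1}\pi^2}{s^2-(\Delta_0-1)^2}\;\delta^2(w-w')\;}\tag{5.6}$$

To derive this, first take $\Delta_0=1-j$ with $0\le j<s$. Only the $a$ amplitudes contribute. By (5.4), those of $M^{1+j}[f]$ are
$$a_\pm=\frac{(\pm i\omega)^j}{2\pi(s+j)\,j!}\,f,\tag{5.7}$$
while the Goldstone family has the coefficient
$$c_\pm(1-j+\varepsilon)=\frac{(\pm i)^{1+j}\,j!}{s-j}\,\varepsilon+O(\varepsilon^2).\tag{5.8}$$
Convolution multiplies (5.7) by $r_\pm=\int d^4Y\rho(Y)e^{\pm i\omega Q(Y)}$, which equals one at $\omega=0$ and decreases rapidly. The frequency integral is then $\varepsilon\int_0^\infty d\omega\,\omega^{\varepsilon-1}r_\pm$, which tends to one and is bounded uniformly in $z$. The phases multiply to $(\pm i)^{1+j}(\mp i)^{1+j}=1$. We obtain $2^{s+1}\pi^2(s^2-j^2)^{-1}\int d^2z\,fg^*$, as claimed.

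For $\Delta_0=1+j$ only the $b$ amplitudes contribute. They have the same coefficients (5.7) and (5.8), with $f$ and $g$ replaced by $\mathcal K_{1-j}*f$ and $\mathcal K_{1+j-\varepsilon}*g$. Their product is $O(|z|^{-4+2\varepsilon})$, so dominated convergence applies. Equation (C.4) then gives the same answer.

For the photon, (5.6) equals $4\pi^2\delta^2$. This is the value $8\pi^2\delta^{(2)}$ found at null infinity in [1], where $\delta^{(2)}=\frac12\delta^2$. For the graviton, the three Goldstone dimensions belong to supertranslations, superrotations and their shadows.

### 5.3 The Rest of the Tower

At $\Delta=1-k$ with integer $k\ge s$ there are no Goldstone modes. For $k>s$ the usual modes $A^{1-k,\pm}$ are polynomials in $w$ and $\bar w$. They span a finite-dimensional space and cannot pair to a delta function.

The classification supplies a replacement. For $k\geq s$ define the primaries
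$$H^{1-k}=(\bar\ell\mu)^s\tau_{k-s}(Q),\qquad N^{1+k}=\frac{A^{1+k,+}-A^{1+k,-}}{2\pi i\,k},\tag{5.9}$$
where $\tau_0=\delta(x)$ and $\tau_m=x^{m-1}\mathrm{sgn}\,x/(2(m-1)!)$ for $m\ge1$. For $k>s$, the primary descendants of the curvatures of the $H$ modes are the conjugates of the two towers in Table 1.

The amplitudes of $N^{1+k}$ are (5.7) with $j=k$. By (A.2) and (C.1),
$$H^{1-k}\simeq\frac{k!}{(k-s)!}\,(\partial q)^{\otimes s}\tau_k(Q),\qquad a_\pm=\frac{k!}{2\pi(k-s)!}\,(\mp i\omega)^{-k}\delta^2(z-w).$$
If the two signs in (5.3) are added before integrating, the integral converges absolutely, and
$$\int_0^\infty\frac{d\omega}\omega\,(r_+-r_-)=i\pi\int d^4Y\rho(Y)\,\mathrm{sgn}\,Q(Y).$$
For any $\rho$ supported inside the past light cone, we therefore find
$$i\big(\rho*N^{1+k}(w),H^{1-k}(w')\big)=\frac{2^s\pi^2}{(k+s)\,(k-s)!}\;\delta^2(w-w').\tag{5.10}$$
No limit in $\Delta$ and no renormalization is involved. Unlike (5.6), this pairing is not translation invariant. It changes sign when $\rho$ is moved into the future light cone.

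### 5.4 Conformal Basis

Consider a solution whose curvatures are given by (5.2). Assume that its amplitudes are smooth, decrease rapidly at large energy, and at small energy obey
$$a_\pm=a_\pm^0(z)+O(\omega^\eta),\qquad b_\pm=b^0_\pm(z)+O(\omega^\eta)$$
for some $\eta>0$. We require these estimates uniformly on the sphere and after any number of derivatives $\omega\partial_\omega$. The *soft factors* $a^0,b^0$ describe the memory. Tails $\omega^n\log^m\omega$ with $n\geq1$ are allowed.

The transform $\hat a(\Delta)=\int_0^\infty d\omega\,\omega^{-\Delta}a$ converges for $\mathrm{Re}\,\Delta<1$. It continues to $\mathrm{Re}\,\Delta<1+\eta$ with the single pole $a^0/(1-\Delta)$, and it decreases rapidly in $\mathrm{Im}\,\Delta$. Moving the Mellin inversion contour onto $\mathrm{Re}\,\Delta=1$ picks up half of the residue:
$$a=\tfrac12a^0+\mathrm{P.V.}\!\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,\hat a(1+i\nu)\,\omega^{i\nu}.\tag{5.11}$$
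The same holds for $b$. By (5.4), the integral is a superposition of principal series primaries. The curvatures carry an extra factor $\omega^s$, so for them the expansion converges as a distribution.

What remains is a zero mode with amplitudes $\frac12(a^0,b^0)$. By Section 4, the only $\Delta=1$, $J=s$ primaries with nonzero amplitudes are the logarithmic ones, and
$$B^{1,\pm}[f]:\qquad(a_\pm,b_\pm)=\pm\frac is\,\big(f,\;\mathcal K_1*f\big).$$
By (C.3), $\mathcal K_1$ is the unitary Fourier multiplier $(\partial/\bar\partial)^s$. The $J=-s$ primaries therefore give the same set of pairs. The soft factors decay as $|z|^{-2}$ and so are square integrable. Hence *the zero mode is a superposition of $\Delta=1$ primaries with $J=\pm s$ if and only if*
$$\partial^sa^0_\pm=\bar\partial^sb^0_\pm.\tag{5.12}$$
This is the condition that the memory be electric, familiar for photons from [16]. Suppose that it holds and that $a^0_+=a^0_-=a^0$, as is the case for integrable news. Then
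$$\Phi\simeq\pi s\,M^1[a^0]+\mathrm{P.V.}\!\int(\text{principal series}).\tag{5.13}$$

This sharpens the expansion of [1] in two ways. First, the conformally soft mode carries exactly half of the soft factor. Its coefficient is fixed by the pole of the principal series coefficients and is not independent of them.

Second, no further $\Delta=1$ primary potential with $J=\pm s$ can supply the magnetic memory. The corresponding curvatures are primaries, and magnetic conformally soft photons were studied in [17]. In harmonic gauge, however, their potentials require $\partial_\Delta A^{\Delta,\pm}|_{\Delta=1}$, which has amplitudes $(\pm i/s,0)$ and is the logarithmic partner of the Goldstone mode. Once this partner is included, (5.11) expands every solution in the class above, modulo pure gauge terms.

## Appendix A: Spinor Identities

Put $y^A=X^{AA'}\bar\lambda_{A'}$, so that $Q=\lambda_Ay^A$ and $\mu=\epsilon_{AB}\iota^Ay^B$. On functions of $y$ we have $\partial_{AA'}=\bar\lambda_{A'}\,\partial/\partial y^A$, so all such functions are harmonic. We also have
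$$\partial_{AA'}\sigma=\epsilon_{AB}\epsilon_{A'B'}X^{BB'},\qquad y^A\partial_{AA'}\sigma=\bar\lambda_{A'}\sigma,\qquad\epsilon^{AB}\frac{\partial\mu}{\partial\iota^B}=-y^A .$$
For $T_{\alpha\beta\gamma}=\bar\ell^\alpha\mu^\beta\sigma^\gamma Q^{-m}$ these give
$$R\,T_{\alpha\beta\gamma}=\alpha\gamma\;T_{\alpha-1,\beta+1,\gamma-1},\tag{A.1}$$
$$\epsilon^{AB}\partial_{AA'}\frac{\partial}{\partial\iota^B}T_{\alpha\beta\gamma}=\beta\,(m-\gamma-\beta-1)\,\bar\lambda_{A'}\,T_{\alpha,\beta-1,\gamma},\tag{A.2}$$
$$\det(\partial_{AA'})\,T_{\alpha\beta\gamma}=\gamma\,(\gamma+1+\beta-m)\,T_{\alpha,\beta,\gamma-1}.\tag{A.3}$$
They hold for complex $X$ with timelike imaginary part, and hence for the boundary values. When $\gamma=0$ they also hold with $Q^{-m}$ replaced by any distribution of degree $-m$.

Set $m=\Delta+s$. For $S^{\Delta}$ we have $\beta=2s$ and $\gamma=\Delta-s-1$, so (A.2) and (A.3) vanish. For (4.3) we have $\alpha=\beta=s$ and $\gamma=0$ or $\Delta-1$, so (A.3) vanishes. The divergence is obtained by applying $\epsilon^{A'B'}\partial/\partial\bar\iota^{B'}$ to (A.2), and it vanishes because $\epsilon^{A'B'}\bar\lambda_{A'}\bar\lambda_{B'}=0$.

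Contracting (A.2) with $\bar\iota^{A'}$ gives the action of $\bar R$. Iterating this and (A.1) $s$ times gives (4.4).

## Appendix B: Two-Point Distributions

We rederive the result of [11] used in (3.5). Let $K(w,z)$ be invariant, with weights $(h,\bar h)$ at $w$ and $(h',\bar h')$ at $z$. Any two points of the sphere can be moved into the finite plane, so $K$ is determined by its restriction there.

Translation invariance makes $K$ a function of $x=w-z$. Dilatations and rotations give
$$(x\partial+h+h')K=0,\qquad(\bar x\bar\partial+\bar h+\bar h')K=0.$$
The distributions on $\mathbb C$ of a given bidegree form a space of dimension at most one [11,12]. This proves uniqueness.

Special conformal invariance then reduces to
$$(h-h')\,xK=0,\qquad(\bar h-\bar h')\,\bar xK=0.$$
If $h=h'$ and $\bar h=\bar h'$, we are in case (b).

If $h\ne h'$, then $xK=0$, so by homogeneity $K\propto\bar\partial^j\delta^2(x)$, with $h+h'=1$ and $\bar h+\bar h'=1+j$. For $j=0$ this is case (a). For $j>0$ we have $\bar xK\neq0$, so $\bar h=\bar h'$ and $j=2\bar h'-1$. This is case (d).

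If $\bar h\ne\bar h'$, the same argument gives case (a) or (c).

## Appendix C: Amplitudes and Shadow Transform

The potential $(\partial q)^{\otimes s}t(Q)$ corresponds to $\Phi=(-\bar\ell\,\iota^1)^st(Q)$. Its curvatures are
$$\psi=0,\qquad\bar\psi=(-1)^s\,\bar\ell^{2s}\,t^{(s)}(Q).\tag{C.1}$$
Comparison with (4.4) gives $A^{\Delta,\pm}\simeq\frac{\Delta-1}{\Delta+s-1}(\partial q)^{\otimes s}Q_\pm^{-\Delta}$. The first line of (5.4) then follows from
$$Q_\pm^{-\Delta}=\frac{(\pm i)^\Delta}{\Gamma(\Delta)}\int_0^\infty d\omega\,\omega^{\Delta-1}e^{\mp i\omega Q}$$
and analytic continuation in $\Delta$ at $\omega\neq0$.

For the second line, define by analytic continuation from $\mathrm{Re}\,\Delta<1$ the kernel
$$\mathcal K_\Delta(x)=(-1)^s\,\frac{s+1-\Delta}{\pi}\;x^{-\Delta-s}\,\bar x^{-\Delta+s}.\tag{C.2}$$
We claim that
$$\mathcal K_\Delta*\big(\ell^{2s}Q_\pm^{\Delta-2-s}\big)=(-1)^sS^{\Delta,\pm}.$$
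Both sides are covariant, with equal weights and equal degree in $X$. Lorentz transformations and dilatations act transitively on pairs $(X,w)$ with $X$ inside the future cone. By analyticity it is therefore enough to check the claim at $X=(1,0,0,0)$ and $w=0$.

There $S=(\iota^1)^{2s}$. The angular integral selects the term $(z\iota^1)^{2s}$ in $\ell^{2s}$, and the radial integral is
$$\pi\int_0^\infty dt\;t^{s-\Delta}(1+t)^{\Delta-2-s}=\frac{\pi}{s+1-\Delta}.$$
This proves the claim.

The $J=-s$ Mellin mode of dimension $2-\Delta$ has curvature $(1-\Delta)_s\,\ell^{2s}Q_\pm^{\Delta-2-s}$, and $(1-\Delta)_s=(-1)^s(\Delta-s)_s$. Its convolution with $\mathcal K_\Delta$ therefore has the curvature (4.4) of $\tilde A^{\Delta,\pm}$. This gives the second line of (5.4).

The standard Fourier transform of a homogeneous distribution on the plane [12] shows that, at wave vector $|\xi|e^{i\theta}$, convolution with $\mathcal K_\Delta$ acts as multiplication by
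$$\frac{\Gamma(s+2-\Delta)}{\Gamma(s+\Delta)}\Big(\frac{|\xi|}2\Big)^{2\Delta-2}e^{-2is\theta}.\tag{C.3}$$
This has modulus one on $\mathrm{Re}\,\Delta=1$. On that line Plancherel's theorem gives
$$\int d^2z\,(\mathcal K_\Delta*f)\,(\mathcal K_{2-\Delta^*}*g)^*=\int d^2z\,fg^*.\tag{C.4}$$
The integrand on the left is $O(|z|^{-4})$ and holomorphic in $\Delta$ for $|\mathrm{Re}\,\Delta-1|<s$. So (C.4) holds throughout this strip, which contains $\mathcal G$.
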